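\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Five-Coloring Gradual Quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a linear time algorithm that colors a balanced quadtree so that
squares sharing an edge or a corner get different colors, and that uses a
sixth color only where the square size quadruples over a short distance
from left to right. As a consequence, five colors suffice whenever squares
at most three adjacencies apart differ in size by at most a factor of two.
Five is optimal for these quadtrees, even if only two sizes of square
occur. The best previous bound, due to Benantar et al.\ and to Eppstein,
Bern, and Hutchings, was six, also in the case of two sizes. Whether five
colors suffice for all quadtrees remains open.
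\end{abstract}

\section{Introduction}

A {\em quadtree} is a subdivision of a square obtained by repeatedly
cutting a square into its four quarters. By its {\em squares} we mean the
pieces left uncut, and the {\em size} of a square is its side length. The
quadtree is {\em balanced} if the sizes of any two squares that share part
of an edge differ by at most a factor of two. Throughout this paper we use
{\em corner adjacency}: two squares are neighbors if they have a point in
common, and a coloring must give neighbors different colors. When the
quadtree is a finite element mesh, each color class is a set of elements
that can be processed in parallel.

Benantar, Flaherty, and Krishnamoorthy \cite{BFK} colored balanced
quadtrees with six colors. Eppstein, Bern, and Hutchings \cite{EBH} gave a
linear time six-coloring algorithm for all quadtrees, found a balanced
quadtree that needs five colors, and asked whether the true bound is five
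or six. Six colors also suffice for the larger classes of 1-planar graphs
\cite{Bor} and contact graphs of rectilinear polygons \cite{BMW}. We know
of no earlier bound below six, even for a uniform grid in which an
arbitrary set of squares has been cut once.

Here, we show that in a balanced quadtree the sixth color can be confined
to places where the size changes abruptly. Call a square of size $2h$
{\em wide} if its left side is shared with two squares of size $h$. Call
it {\em steep} if, in addition, there is a square of size less than $h$ in
the rectangle of width $3h$ and height $6h$ that lies immediately to its
left and is centered on it vertically. Our algorithm runs in linear time
and gives the sixth color only to steep squares. It therefore five-colors
every {\em gradual} quadtree, meaning one in which squares at distance at
most three in the adjacency graph differ in size by at most a factor of
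two. A gradual quadtree may have any number of different sizes, and every
quadtree with just two consecutive sizes is gradual. We also give an
example with two sizes that needs five colors. This answers the question
of \cite{EBH} for gradual quadtrees, though not for all balanced ones.

\section{Balanced corner adjacency}

\begin{theorem}\label{main}
There is a linear time algorithm that colors any balanced quadtree with
the colors $1,\dots,6$ and gives color $6$ only to steep squares.
\end{theorem}

The proof takes up this section. Like the algorithm of \cite{EBH}, ours is
based on greedy coloring, but it uses a different order and sometimes
looks ahead.

Order the squares by the positions of their left sides, from left to
right, breaking ties from top to bottom. Every earlier neighbor of a
square touches its left side. Besides the one or two squares that share
part of that side, there are at most two earlier neighbors at the upper
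left corner and at most one at the lower left corner. So a wide square has
at most five earlier neighbors, and any other square has at most four.
Only the wide squares, then, can force the greedy algorithm to use a sixth
color. We will color those that are not steep together with the small
squares on their left.

Define a {\em chain} to be a maximal sequence $v_1,\dots,v_m$ of wide,
non-steep squares of equal size, each directly below the previous one.
When discussing a chain we scale its squares to size two, and number the
unit rows downwards so that $v_j$ occupies rows $2j-1$ and $2j$. Let
$x_i$, $t_i$, and $s_i$ be the first, second, and third unit cells to the
left of the chain in row $i$ (Figure~\ref{chain}). Since no $v_j$ is
steep,
\begin{equation}\label{uncut}
\text{none of the cells $x_i,t_i,s_i$ with $-1\le i\le 2m+2$ is
subdivided.}
\end{equation}
Thus $x_i$ and $t_i$ are squares of the quadtree for $1\le i\le 2m$. The
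top of the chain is {\em open} if the four cells $x_{-1},x_0,t_{-1},t_0$
are also squares. Otherwise it is {\em closed}; by balance, these cells
then form one square of size two or lie outside the quadtree. We define an
open or closed bottom in the same way, using rows $2m+1$ and $2m+2$. Put
$n=2m+2$ if the bottom is open and $n=2m$ if it is closed. By
(\ref{uncut}), none of the unit squares $x_i$ and $t_i$ in these rows is
wide.

Finally, let $v_0$ be the square just above the left end of the top side
of $v_1$, if there is one. Its left side is aligned with that of $v_1$,
since otherwise it would have size at least four and share an edge with
$x_1$.

\begin{figure}[t]
\centering
\setlength{\unitlength}{7mm}
\begin{picture}(4,8)
\put(0,7){\framebox(1,1){$t_{-1}$}}\put(1,7){\framebox(1,1){$x_{-1}$}}
\put(0,6){\framebox(1,1){$t_0$}}\put(1,6){\framebox(1,1){$x_0$}}
\put(0,5){\framebox(1,1){$t_1$}}\put(1,5){\framebox(1,1){$x_1$}}
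\put(0,4){\framebox(1,1){$t_2$}}\put(1,4){\framebox(1,1){$x_2$}}
\put(0,3){\framebox(1,1){$t_3$}}\put(1,3){\framebox(1,1){$x_3$}}
\put(0,2){\framebox(1,1){$t_4$}}\put(1,2){\framebox(1,1){$x_4$}}
\put(0,0){\framebox(2,2){$t_5,\,x_5$}}
\put(2,6){\framebox(1,1){$v_0$}}
\put(2,4){\framebox(2,2){$v_1$}}
\put(2,2){\framebox(2,2){$v_2$}}
\end{picture}
\caption{A chain $v_1,v_2$ with an open top and a closed bottom.}
\label{chain}
\end{figure}

\paragraph{Coloring one chain.}
In Lemmas \ref{ample}--\ref{ladder}, all colors belong to
$\{1,\dots,5\}$, and the name of a cell also denotes the color of the
square covering it. In particular, $x_0=t_0$ at a closed top and
$x_{2m+1}=t_{2m+1}$ at a closed bottom. The squares $x_i$ and $v_j$ differ
from their earlier neighbors exactly when
\begin{equation}\label{rules}
x_i\notin\{t_{i-1},t_i,t_{i+1},x_{i-1}\},\qquad
v_j\notin\{x_{2j-2},x_{2j-1},x_{2j},x_{2j+1},v_{j-1}\}.
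\end{equation}
We require this for $1\le j\le m$ and $1\le i\le 2m$, and also for
$i=2m+1$ if the bottom is open.

Suppose that the $t_i$ are given and that we have colored down to row
$2j$. Our choices so far affect the remaining ones only through the
unordered pair $\{x_{2j},v_j\}$, so we keep track of the family of pairs
that can be reached. Write
\[
(o,p,q,r)=(t_{2j},t_{2j+1},t_{2j+2},t_{2j+3});
\]
consecutive terms here are different. Call a color {\em free} if it is not
in $\{o,p,q\}$. There are at least two free colors. For a family $F$ of
pairs and a free color $b$, let $W(b)$ be the set of colors $u\ne b$ such
that some pair of $F$ avoids both $b$ and $u$. If some pair avoids $b$
then $|W(b)|\ge2$, and if two pairs avoid $b$ then $|W(b)|\ge3$.

The {\em successor} of $F$ consists of all pairs $\{a,u\}$ such that, for
some free color $b$,
\[
u\in W(b)\quad\text{and}\quad a\notin\{p,q,r,b,u\}.
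\]
This describes the legal choices $x_{2j+1}=b$, $v_{j+1}=u$, $x_{2j+2}=a$;
the condition $v_{j+1}\ne x_{2j+3}$ is left to the following step. We say
that $F$ is {\em ample} for $(o,p,q)$ if either
\begin{enumerate}
\item[(i)] there are distinct free colors $e,f$ and distinct pairs of $F$,
one avoiding $e$ and the other avoiding $f$, or
\item[(ii)] $W(b)$ contains both $p$ and $q$ for some free color $b$.
\end{enumerate}
We say that $F$ is {\em viable} for $(o,p,q)$ if it has a pair other than
$\{p,q\}$ that avoids some free color. Both properties are preserved by
adding pairs to $F$, and every ample family is viable. A {\em fork} is a
family of two pairs with a color in common.

\begin{lemma}\label{ample}
Every family of at least three pairs is ample. A fork is ample unless
$o\ne q$ and its pairs are $\{e,f\}$ and $\{e,w\}$, where $e,f$ are the
two free colors and $w\in\{p,q\}$. In particular, every fork is viable,
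and a fork in which $o$ appears is ample.
\end{lemma}

\begin{proof}
Fix free colors $e,f$ and suppose that (i) fails for them. If each of
$e,f$ is avoided by some pair, then one pair avoids both and every other
pair is $\{e,f\}$. This is impossible for a fork or for three pairs. So we
may assume that every pair contains $e$.

If two pairs avoid $f$, then $W(f)$ consists of all colors other than
$e,f$, and (ii) holds. Otherwise the family is $\{e,f\},\{e,w\}$ for some
$w$, and (ii) holds with $b=f$ unless $w\in\{p,q\}$. If $o=q$ there is a
third free color, which $\{e,f\}$ avoids; as $\{e,w\}$ avoids $f$, (i)
holds. Finally, the pair $\{e,w\}$ makes the exceptional fork viable.
\end{proof}

\begin{lemma}\label{step}
If $F$ is ample for $(o,p,q)$, then its successor is ample for $(q,r,r')$,
for every $r'\ne r$.
\end{lemma}

\begin{proof}
First, suppose (ii) holds for $b$, and choose $a\notin\{p,q,r,b\}$. The
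successor contains the fork $\{a,p\},\{a,q\}$. The first color $q$ of the
new triple appears in it, so it is ample by Lemma~\ref{ample}.

Next, suppose (i) holds, with the names chosen so that $e\ne r$. Taking
$b=e$ and any $a\notin\{p,q,r,e\}$ gives at least $|W(e)|-1\ge1$ successor
pairs that do not contain $e$. Taking $b=f$ and $a=e$ gives
$|W(f)\setminus\{e\}|\ge1$ successor pairs that do. Consider the pair in
(i) that avoids $f$. If it contains $e$, then
$|W(f)\setminus\{e\}|\ge2$. If not, two pairs avoid $e$, and
$|W(e)|\ge3$. Either way the successor has at least three pairs.
\end{proof}

So once we reach an ample family, we can continue along a chain of any
length. One pattern of colors needs care at the start. Call
$t_{-1},\dots,t_7$ {\em awkward} if, after renaming the colors,
\[
(t_{-1},\dots,t_3)=(1,2,3,4,5),\quad \{t_4,t_5\}=\{2,4\},\quad
t_6\in\{1,3\},\quad t_7\in\{t_4,5\}.
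\]

\begin{lemma}\label{guard}
Given any colors $t_{-1},\dots,t_3$ and $s_3,\dots,s_8$, we can choose
$t_i\notin\{s_{i-1},s_i,s_{i+1},t_{i-1}\}$ for $4\le i\le7$ so that
$t_{-1},\dots,t_7$ is not awkward.
\end{lemma}

\begin{proof}
Let $L_i$ be the set of colors other than $s_{i-1},s_i,s_{i+1}$. Since
$|L_i|\ge2$, every legal choice of $t_4,\dots,t_i$ can be completed.
Suppose that all completions are awkward, and name the colors as above.

Then $L_5=\{2,4\}$, so $\{s_4,s_5,s_6\}=\{1,3,5\}$. The choice $t_6=t_4$
must be illegal, so $s_7=t_4$. This holds for every legal $t_4$, and
therefore $L_4=\{5,s_7\}$. It follows that neither $s_4$ nor $s_5$ is $5$,
so $s_6=5$. But now $t_7$ differs from $s_6=5$ and from $s_7=t_4$, a
contradiction.
\end{proof}

\begin{lemma}\label{ladder}
Let colors $t_0,\dots,t_n$ be given, together with $t_{2m+1}=x_{2m+1}$ if
the bottom is closed, such that consecutive $t_i$ are different.
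\begin{enumerate}
\item[\rm(a)] If $x_0=t_0$, then for any two distinct colors
$\alpha,\beta\ne x_0$ the constraints {\rm(\ref{rules})} have a solution
with $v_0\in\{\alpha,\beta\}$.
\item[\rm(b)] Suppose instead that $t_{-1}$ and $x_{-1}$ are given, and
that either $n\le6$ or $t_{-1},\dots,t_7$ is not awkward. Then we can
choose $x_0\notin\{t_{-1},t_0,t_1,x_{-1}\}$ so that the same conclusion
holds for any two distinct colors $\alpha,\beta\notin\{x_{-1},x_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0$ be the fork $\{x_0,\alpha\},\{x_0,\beta\}$, and let $F_{j+1}$ be
the successor of $F_j$. We always regard $F_j$ with respect to
$(t_{2j},t_{2j+1},t_{2j+2})$.

It is enough to show that $F_{n/2-1}$ is viable. At an open bottom this
family is $F_m$, and viability provides a color for $x_{2m+1}$. At a
closed bottom it is $F_{m-1}$, and we need one more step, in which
$u=v_m$ must also differ from $r=t_{2m+1}$. Take a pair $A\ne\{p,q\}$ that
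avoids a free color $b$. If $r\ne p$, choose $u\in\{p,q\}\setminus A$. If
$r=p$, choose any $u\notin A\cup\{b,r\}$. In both cases $\{p,q,r,b,u\}$
has at most four colors, so one is left for $a$.

In case (a), $F_0$ is ample by Lemma~\ref{ample}, and Lemma~\ref{step}
finishes the proof.

In case (b), the viability of $F_{n/2-1}$ involves no $t_i$ with $i>n$. In
proving it for $n\le6$ we may therefore extend $t_{-1},\dots,t_n$ as we
please, with consecutive terms different. Taking
$t_7\notin\{t_3,t_4,t_6\}$ makes the extension not awkward. We will show
that one of $F_0,\dots,F_3$ is ample and that the families before it are
viable; by Lemma~\ref{step}, all $F_j$ are then viable.

Write $(o,p,q,r)=(t_0,t_1,t_2,t_3)$. If $o=q$, or if we can choose
$x_0=q$, then $F_0$ is ample. Otherwise every legal choice of $x_0$ is one
of the two free colors. Call the chosen one $e$ and the other $f$. By
Lemma~\ref{ample}, $F_0$ is viable, and we need only treat the case that
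its pairs are $\{e,f\}$ and $\{e,w\}$ with $\{w,w'\}=\{p,q\}$. Taking
$b=f$, we see that
\begin{equation}\label{first}
\{e,o\},\{e,w'\}\in F_1\ \text{ if $r\ne e$},\qquad
\{o,w'\}\in F_1\ \text{ if $r\ne o$}.
\end{equation}

First, suppose both free colors are legal for $x_0$. If $r\ne o$, choose
$e\ne r$; then $F_1$ has three pairs. If $r=o$, choose $e$ so that
$f\ne t_4$. By Lemma~\ref{ample}, the fork $\{e,o\},\{e,w'\}$ can fail to
be ample for $(q,o,t_4)$ only if the free colors of that triple are
exactly $e$ and $w'$. This would mean $w'=p$ and $t_4=f$. So $F_1$ is
ample.

Now suppose only $e$ is legal, so that $\{t_{-1},x_{-1}\}=\{q,f\}$. Since
$\{\alpha,\beta\}=\{f,w\}$ avoids $x_{-1}$, we have $x_{-1}=q$,
$t_{-1}=f$, $w=p$, and $w'=q$. If $r\ne e$, then (\ref{first}) gives a
fork in which $q=t_2$ appears, and $F_1$ is ample. If $r=e$, we can rename
the colors so that
\[
(t_{-1},\dots,t_3)=(f,o,p,q,e)=(1,2,3,4,5),
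\]
and (\ref{first}) gives $\{2,4\}\in F_1$. We follow this pair through the
next two steps.

If $t_4\in\{1,3\}$, then $F_1$ satisfies (ii) with $b$ the other of $1,3$.
So let $\{t_4,c\}=\{2,4\}$. Then $1$ and $3$ are free, and $F_1$ is
viable. If $t_5\ne c$, taking $a=c$ puts the three pairs
$\{c,1\},\{c,3\},\{c,5\}$ in $F_2$. If $t_5=c$, taking $u=5$ and
$\{a,b\}=\{1,3\}$ puts the fork $\{5,1\},\{5,3\}$ in $F_2$. This fork is
viable, and it satisfies (i) unless $t_6\in\{1,3\}$.

In the remaining case $t_6\in\{1,3\}$, and so $t_7\notin\{t_4,5\}$ because
the sequence is not awkward. Start from $\{5,t_6\}\in F_2$, with $b$ the
other of $1,3$. We may take any $u\in\{2,4\}$ and any
$a\in\{t_4,5\}\setminus\{u\}$. Thus $F_3$ contains the three pairs
$\{5,2\},\{5,4\},\{2,4\}$, and is ample.
\end{proof}

\paragraph{Combining the chains.}
We now divide the squares into {\em groups}, each of which will be colored
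all at once. A chain gives rise to as many as three groups:
\begin{itemize}
\item its {\em ladder}, consisting of $v_1,\dots,v_m$ and
$x_1,\dots,x_{2m}$, together with $v_0$ if it exists and $x_{2m+1}$ if the
bottom is open;
\item its {\em key} $\{x_0\}$, if the top is open;
\item its {\em guard} $\{t_4,\dots,t_7\}$, if the top is open and $n\ge8$.
\end{itemize}
Every remaining square forms an {\em ordinary} group by itself.

\begin{lemma}\label{disjoint}
The groups are disjoint, and if $v_0$ is wide then it is steep.
\end{lemma}

\begin{proof}
The squares $v_j$ with $j\ge1$ are wide, and each lies in only one chain.
The squares $x_i$ in ladders and keys are not wide and lie in the right
halves of their parents. The guard squares are not wide and lie in the
left halves of their parents. So no square has two of these three roles.
A square in either of the last two roles determines the size of its chain
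and the vertical line through the chain's left side. Two chains that agree
in these respects are separated by at least two rows, while these roles
use only rows $0,\dots,2m+1$. So no square has the same role twice.

It remains to consider $v_0$, which determines $v_1$ and hence its own
chain. By balance its size is one, two, or four. We use primes for a
second chain. If $v_0$ were a guard square $t'_i$, then $v_1=t'_{i+1}$
would not be wide. Suppose $v_0=x'_i$. It cannot have size one, as it
would then lie in the left half of its parent. So the cell $t'_{i+1}$
contains the smaller square $x_1$, contrary to (\ref{uncut}).

Finally, suppose $v_0$ is wide. Size one is excluded by (\ref{uncut}). If
its size is two, it is steep by the maximality of the chain. If its size
is four, it is steep because of $x_1$. In particular it is not a member of
any chain.
\end{proof}

The {\em prerequisites} of a group are the squares outside it that are
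earlier neighbors of its members. For a key we also include
$t_1,\dots,t_n$. An uncolored group is {\em ready} when all its
prerequisites are colored. Since a ladder spans two columns, we must check
that the groups cannot wait for each other in a cycle.

\begin{lemma}\label{ready}
If we repeatedly color a ready group, then eventually all groups are
colored.
\end{lemma}

\begin{proof}
Suppose that uncolored groups remain and none is ready. In each group,
every square but the earliest has an earlier neighbor in the group. We
associate with each uncolored group a {\em stack} of uncolored squares,
each directly below the previous one, beginning with the group's earliest
square $z$. For a guard or an ordinary group the stack is the group
itself. For a ladder it consists of the ladder's squares $x_i$, and for a
key it consists of $x_0$ followed by the stack of the ladder. By
Lemma~\ref{disjoint}, no stack contains the square $v_0$ of any chain.
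Every prerequisite of the group is earlier than $z$ and touches the stack,
except possibly for the earlier neighbors of $v_0$ in a ladder.

Call an uncolored ladder {\em stalled} if $v_0$ has an uncolored earlier
neighbor other than $x_1$, and every square that is earlier than $x_1$ and
extends above the top of $x_1$ is colored. The earliest uncolored square
of the quadtree begins a group that is not ready, so it begins a stalled
ladder. Among the stalled ladders choose one for which the horizontal line
$\ell$ through the top of $x_1$ is highest.

Let $z$ be the earliest uncolored square that extends above $\ell$. All
earlier neighbors of $v_0$ other than $x_1$ extend above $\ell$, so $z$
comes strictly between $x_1$ and $v_0$ in the order. The only squares that
extend above $\ell$, meet $\ell$, and have their left sides between those
of $x_1$ and $v_0$ (inclusive) are $v_0$ and possibly $x_0$, and $x_0$ is
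colored. Hence $z$ lies strictly above $\ell$. All its earlier neighbors
therefore extend above $\ell$ and are colored, so $z$ is the earliest
square of its group.

The stack of that group contains neither $x_0$ nor $v_0$, so it too lies
strictly above $\ell$. All squares that touch it and are earlier than $z$
are therefore colored. As the group is not ready, it must be a stalled
ladder, and it is higher than the one we chose. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We color ready groups one at a time, giving color $6$ only to steep
squares. When a group is colored, its colored neighbors are exactly the
earlier neighbors of its members that lie outside it. The unit squares
$t_i$ and $x_i$ beside a chain are not wide, so they never have color $6$.

For an ordinary square we use the smallest available color. If this is
$6$, the square is wide and belongs to no chain, so it is steep. For a
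guard we use Lemma~\ref{guard}, substituting an arbitrary color for any
$s_i$ that is outside the quadtree or has color $6$. For a key we make the
choice in Lemma~\ref{ladder}(b).

For a ladder, we first look for two colors $\alpha,\beta\le5$ that do not
appear on the colored neighbors of $v_0$. There are at most four such
neighbors, and at most three unless $v_0$ is wide. So if we fail, $v_0$ is
wide, hence steep, and no neighbor has color $6$. In that case we give it
color $6$. If this happens, or if $v_0$ does not exist, we treat $v_0$ as a
dummy variable in (\ref{rules}), and take any two colors
$\alpha,\beta\le5$ that avoid $x_0$ and, at an open top, $x_{-1}$. If the
square at a closed end is missing or has color $6$, we substitute for it a
color at most $5$ that differs from $\alpha$, $\beta$, and the adjacent
$t_i$.

At an open top $v_0$ touches both $x_{-1}$ and $x_0$, and at a closed top
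it touches $x_0$. So in every case $\alpha$ and $\beta$ satisfy the
hypothesis of Lemma~\ref{ladder}, and the solution it provides colors the
rest of the ladder with colors $1,\dots,5$. By Lemma~\ref{ready}, this
process colors the whole quadtree.

For the time bound, one top-down pass finds, for each node of the tree,
the adjacent node of equal size or larger leaf in each of the eight
directions. Each square of a balanced quadtree has at most twelve
neighbors, and these pointers let us list them and test steepness in
constant time per square. The groups and their prerequisites have linear
total size, so a topological sort orders the groups in linear time.
Ordinary groups, guards, and keys take constant time each. For a ladder we
compute the families $F_j$, each with at most ten pairs, and trace a
solution back, in time $O(m)$.
\end{proof}

\section{Gradual corner adjacency}

\begin{theorem}\label{five}
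Every gradual quadtree, and more generally every balanced quadtree without
steep squares, has a five-coloring that can be found in linear time.
\end{theorem}

\begin{proof}
A gradual quadtree is balanced, so by Theorem~\ref{main} we need only show
that it has no steep square. Suppose $v$ is steep and has size two. Then
some subdivided unit cell can be reached from $v$ by at most three
horizontal, vertical, or diagonal unit steps. The first subdivided cell on
this route contains a square of size at most $1/2$ that touches the square
covering the preceding cell. This small square is at distance at most
three from $v$, so the quadtree is not gradual.
\end{proof}

Eppstein, Bern, and Hutchings \cite{EBH} showed, by following forced
colors, that a balanced quadtree may need five colors. The same kind of
argument shows that Theorem~\ref{five} is tight.

\begin{theorem}
Some quadtree whose squares have only two sizes, one twice the other, has
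no four-coloring.
\end{theorem}

\begin{proof}
Start with an $8\times8$ grid, indexed by row and column, and cut the
squares $(2,2)$ and $(4,4)$. Suppose there is a four-coloring.

Consider either cut square, and name the colors so that its upper quarters
are colored $1,2$ and its lower quarters $3,4$, from left to right. The
squares above it, to its right, below it, and to its left have colors in
$\{3,4\}$, $\{1,3\}$, $\{1,2\}$, and $\{2,4\}$ respectively. Cyclically
consecutive ones are neighbors, so their colors are $3,1,2,4$ or
$4,3,1,2$. The diagonal neighbors are then forced, and the eight
surrounding squares are colored in one of the ways
\[
\begin{matrix}2&3&4\\4&&1\\1&2&3\end{matrix}
\qquad\text{or}\qquad
\begin{matrix}3&4&1\\2&&3\\4&1&2\end{matrix}
\]
In both, each side of the ring has three different colors.

Thus the first three squares of column $3$ have different colors $a,b,c$.
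If $d$ is the fourth color, the first three squares of column $4$ are
forced to be $c,d,a$, and those of column $5$ to be $a,b,c$. So $(3,3)$
and $(3,5)$ have the same color. But both lie on the top side of the ring
around $(4,4)$, a contradiction.
\end{proof}

\section{Conclusions}

Five is the exact worst-case number of colors for gradual quadtrees with
corner adjacency, and in every balanced quadtree a sixth color can be
restricted to the steep squares. We have not decided whether five colors
suffice for all balanced quadtrees, or for unbalanced ones.

Our method repairs the greedy coloring within two columns of each chain,
whatever colors appear farther to the left. The unbalanced case will need
something more. If a long column of unit squares is colored $t_i=i$ modulo
five, then the next column has $x_i\in\{i+2,i+3\}$, and $x_i=i+3$ forces
$x_{i+1}=i+4$. So the next column also contains long runs that cycle
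through all five colors, and no color is left for a much larger square
beside it.

\end{document}
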